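\documentclass[10pt,aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Wideband Floquet Cavity Combs without an Efficiency--Bandwidth Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cavity with a periodically modulated resonance turns a single tone into a frequency comb without a pump threshold. How much of the pump can reach a wide comb of this kind has not been established. Here, we answer this question for a single mode modulated by $K$ harmonics of the repetition rate. The largest pump fraction that can be sent beyond the $N$-th tooth is $\eta^2N^{-2/(2K+1)}$ up to absolute constant factors, where $\eta$ is the ratio of external to total cavity loss. Sinusoidal modulation therefore loses efficiency as $N^{-2/3}$, and of order $\log N$ harmonics are necessary and sufficient to remove this loss. For $\log N\ll K\ll N$, the optimal efficiency of a flat $N$-tooth comb tends to exactly $(16/27)\eta^2$, and we give a waveform that attains it. Two identical cavities modulated half a period apart raise the efficiency to $\eta^2$. Consequently, a threshold-free comb can be arbitrarily wide, arbitrarily flat and, for overcoupled cavities, arbitrarily close to complete conversion.
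\end{abstract}
\maketitle

\section*{Introduction}

The usefulness of a frequency comb depends on the power available in each tooth. In single-resonator Kerr soliton and electro-optic (EO) combs, the conversion efficiency falls in inverse proportion to the number of teeth~\cite{hamerly}. Auxiliary resonators and mode coupling relax this trade-off, with measured efficiencies of 30\% for EO combs~\cite{hu} and about 50\% for Kerr combs~\cite{helgason,liu}, and a cavity-less nonlinear source has reached 79\%~\cite{roy}. These devices rely on many cavity modes or on a nonlinear response to the light. Wang \emph{et al.}~\cite{wang} demonstrated a simpler source, the Floquet cavity comb, in which the resonance of one linear mode is modulated sinusoidally. It has no pump threshold and produced about ten teeth, and stronger modulation was proposed as the route to more. The steady state of such a cavity had been solved by Minkov, Shi and Fan~\cite{minkov}, who found operating points with complete conversion into sidebands and optimized the output towards target waveforms. A semiclassical theory of modulated resonators is given in Ref.~\cite{sumetsky}. Non-sinusoidal modulation has since been applied to single-mode microwave cavities~\cite{ahrens,hackner}, to multimode EO combs~\cite{song}, and to acousto-optic modulators, where two harmonics produced a flat seven-line comb~\cite{freedman}. To our knowledge, no earlier work determines how efficient a wide Floquet cavity comb can be, or how many modulation tones it requires.

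In this work, we determine both. We first obtain the optimal efficiency as a function of comb width and number of tones, with matching upper and lower bounds. The upper bound holds for every modulation strength, linewidth and pump detuning. We then identify a sharp ceiling, $16/27$, for any modulation that is slow compared with the comb span. Finally, we construct a flat comb that reaches this ceiling, and a two-cavity comb that approaches complete conversion. Both use a number of tones that grows only logarithmically with the number of teeth.

Our waveforms combine two known ideas. Light stored in a cavity follows its resonance, as in adiabatic frequency conversion of pulses~\cite{notomi,cortes}, and a linear chirp of constant amplitude has a flat spectrum~\cite{wu}. The new results are the efficiency law, the ceiling, and the proof that these ideas attain the optimum under continuous pumping with so few tones. All results are analytical.

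\section*{Results}

\subsection*{Multi-tone Floquet cavity}

We use the model of Refs.~\cite{wang,minkov}: one mode with a prescribed resonance $\omega_\mathrm{c}(t)$ of period $2\pi/\Omega$, total decay rate $\kappa$ and external decay rate $\kappa_\mathrm{e}$, pumped at $\omega_\mathrm{p}$. Time is measured in units of $1/\Omega$, and we set
\[
\delta(t)=\frac{\omega_\mathrm{c}(t)-\omega_\mathrm{p}}{\Omega},\qquad \gamma=\frac{\kappa}{2\Omega},\qquad \eta=\frac{\kappa_\mathrm{e}}{\kappa}.
\]
In the frame of the pump, the normalized cavity field $u=\kappa a/(2\sqrt{\kappa_\mathrm{e}}\,a_\mathrm{in})$ obeys
\begin{equation}\label{eom}
\dot u=\gamma-(\gamma+i\delta)u,\qquad a_\mathrm{out}/a_\mathrm{in}=1-2\eta u .
\end{equation}
A \emph{$K$-tone waveform} is any real trigonometric polynomial $\delta(t)$ of degree at most $K$. Its constant term contains the pump detuning. The sinusoidal modulation of Ref.~\cite{wang} is the case $K=1$.

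Writing the steady state as $u=\sum_m u_me^{-imt}$, the tooth at $\omega_\mathrm{p}+m\Omega$ with $m\neq0$ carries the pump fraction $P_m=4\eta^2|u_m|^2$. This fraction does not depend on the pump power, so every comb below is threshold-free. Energy balance gives the elementary bound (see Methods)
\begin{equation}\label{total}
\sum_{m\neq0}P_m\le\eta^2 .
\end{equation}
The total says nothing about width, because all of it may sit in a few teeth next to the pump. We therefore use two figures of merit,
\begin{equation}
E_N=\sum_{|m|>N}P_m,\qquad F_N=N\times(\text{the $N$-th largest }P_m,\ m\ne0).
\end{equation}
The first is the power sent beyond the $N$-th tooth. The second is the power left when the $N$ strongest teeth are trimmed to equal height. At most $2M$ of those teeth have $|m|\le M$, so
\begin{equation}\label{FE}
F_N\le \frac{E_M}{1-2M/N}\qquad(2M<N).
\end{equation}

\subsection*{Efficiency versus bandwidth}

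Our first result is that there are absolute constants $c,C>0$ such that, for all integers $K,N\ge1$,
\begin{equation}\label{law}
c\,\eta^2N^{-2/(2K+1)}\;\le\;\sup E_N\;\le\;C\,\eta^2N^{-2/(2K+1)} .
\end{equation}
The supremum is over all $K$-tone waveforms and all $\gamma>0$ at fixed $\eta$. For $K=1$, no choice of drive strength, linewidth or detuning avoids a decay as $N^{-2/3}$. Stronger sinusoidal modulation thus widens the comb only at the cost of efficiency. Two tones improve the decay to $N^{-2/5}$, and three to $N^{-2/7}$.

Because the constants do not depend on $K$, Equation~\eqref{law} also fixes the number of tones needed. Taking $M=\lfloor N/4\rfloor$ in Equation~\eqref{FE}, a flat comb with $F_N\ge q\eta^2$ and $N\ge4$ requires
\begin{equation}\label{need}
2K+1\ge \frac{2\ln N}{\ln(C'/q)},
\end{equation}
where $C'>1$ is absolute.

The exponent has a simple origin. The cavity charges only while its resonance stays near the pump. A $K$-tone waveform of amplitude $A$ can linger there for a time of order $A^{-1/(2K+1)}$, and the stored energy scales as the square of this time. The lower bound in Equation~\eqref{law} is attained by the maximally flat waveform $\delta=A\sin^{2K}(t/2)$.

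A few tones already matter. Let $g_0$ be the weight of the Floquet mode at the pump frequency. For $\gamma\to0$, the total conversion is $4\eta^2|g_0|^2(1-|g_0|^2)$ (see Methods). For the waveform above, the leading term at large $A$ is
\[
g_0\simeq\pi^{-1}\Gamma(1+\alpha)\cos(\pi\alpha/2)\,[4^K(2K+1)/A]^{\alpha},\qquad \alpha=\frac1{2K+1}.
\]
For an excursion of $1000$ tooth spacings, this estimate gives $0.11\eta^2$ with two tones and $0.25\eta^2$ with three. A sinusoid of the same excursion, pumped at its strongest sideband, gives about $0.03\eta^2$.

\subsection*{The 16/27 ceiling}

Adding tones does not lead to complete conversion. For every $K$-tone waveform and every $\gamma>0$, we prove
\begin{equation}\label{ceiling}
E_N\le\eta^2\left[\frac{16}{27}+C\Big(\frac KN\Big)^{2/5}\right],
\end{equation}
with $C$ absolute. Hence a single mode cannot send more than about $59.3\%$ of the pump into teeth that lie far beyond the bandwidth of its modulation.

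The constant can be understood as follows. Suppose that a narrow cavity rests at the pump frequency for a fraction $d$ of each period. Its field settles at $|u|=d$. It radiates far from the pump only during the remaining fraction $1-d$, which gives an efficiency $4\eta^2d^2(1-d)$. The maximum, at $d=2/3$, is $(16/27)\eta^2$. The same cubic produces the Betz limit of a wind turbine~\cite{betz}. Equation~\eqref{ceiling} shows that no other waveform or linewidth does better.

The restriction $K\ll N$ cannot be dropped. A single tone at harmonic $N+1$, with modulation index $\beta$ satisfying $J_0(\beta)^2=1/2$, gives $E_N\to\eta^2$ as $\gamma\to0$. Complete conversion of the type found in Ref.~\cite{minkov} is thus consistent with the ceiling.

\subsection*{Construction of a flat comb}

We now reach the ceiling with teeth of equal power. The resonance rests at the pump for two thirds of the period. It then rises quickly to the lower edge of the desired band, sweeps linearly across the band, and returns quickly. Let $p_k$ be the Fourier coefficients of this piecewise linear profile, which is specified in Methods. We keep $K$ harmonics with binomial weights,
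\begin{equation}\label{wave}
\delta(t)=A\sum_{|k|\le K}\frac{\binom{2K}{K+k}}{\binom{2K}{K}}\,p_k\,e^{-ikt},\qquad A\approx N .
\end{equation}
These weights make the residual motion during the rest interval exponentially small in $K$. For this reason, $\log N$ tones can hold the resonance still to much better than one tooth spacing while sweeping it across $N$ of them.

The precise statement is as follows. Fix a tolerance $\varepsilon\in(0,1)$ and a band offset $x>0$. There are positive constants $C_1,\gamma_0,N_0$, depending only on $\varepsilon$ and $x$, such that for every $N\ge N_0$ a waveform~\eqref{wave} with $K\le C_1\ln N$ and $0\le\delta\le(x+1+\varepsilon)N$ gives
\begin{equation}\label{flat}
\left|\frac{NP_m}{\eta^2}-\frac{16}{27}\right|\le\varepsilon\qquad\text{for all } xN<m\le(x+1)N \text{ and all }\gamma\le\gamma_0 .
\end{equation}
The bound holds for each of these $N$ consecutive teeth, so the comb has none of the deep minima of a Bessel spectrum. The required linewidth does not shrink with $N$. The offset $x$ is arbitrary, so the pump may lie many comb widths from the band without loss of efficiency.

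Combining Equation~\eqref{flat} with Equations~\eqref{ceiling} and~\eqref{FE}, for $M=\lfloor\sqrt{KN}\rfloor$, determines the optimum exactly:
\begin{equation}\label{opt}
\sup F_N\to\frac{16}{27}\,\eta^2\qquad\text{as } \frac{K}{\ln N}\to\infty,\quad \frac KN\to0,\quad N\to\infty .
\end{equation}

\subsection*{Complete conversion with two cavities}

While a cavity sweeps, the pump passes it unused. A second cavity can collect this power. We place two identical cavities in series on a one-way line, with no direct coupling between them. They are modulated by $\delta(t)$ and $\delta(t+\pi)$, where $\delta$ has the form~\eqref{wave} with rest fraction $d=1/2$. A propagation delay only shifts the time origin of the second modulation. At any moment, one cavity charges while the other emits. Their odd teeth cancel and their even teeth add, giving a comb of spacing $2\Omega$.

For every $\varepsilon\in(0,1)$ and $x>0$, there are again constants $C_1,\gamma_0,N_0$ such that, for $N\ge N_0$, a waveform with $K\le C_1\ln N$ gives output fractions
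\begin{equation}\label{two}
\left|\frac{NP_{2j}}{\eta^2}-1\right|\le\varepsilon\qquad\text{for all } xN<j\le(x+1)N \text{ and all }\gamma\le\gamma_0 .
\end{equation}
These $N$ teeth together carry at least $(1-\varepsilon)\eta^2$ of the pump. For strongly overcoupled cavities, this approaches the entire input power. By Equation~\eqref{ceiling}, a single cavity with such a modulation cannot do so.

\section*{Discussion}

We have shown that the loss of efficiency in wide Floquet cavity combs comes from the sinusoidal waveform and can be removed. The scaling $N^{-2/3}$ is replaced by the constant $16/27$ with one cavity and by unity with two, in units of $\eta^2$. The comb also becomes flat, and it remains threshold-free. The logarithmic number of tones is optimal in order by Equation~\eqref{need}.

The results indicate what to change in existing devices. The comb cavity of Ref.~\cite{wang} has $\gamma\approx0.015$ and $\eta\approx0.081$, so Equation~\eqref{total} limits its conversion to $0.66\%$. At the reported $\beta\approx1.92$, pumping the first sideband already gives about $0.9\eta^2$. The first step is therefore to overcouple the cavity, and waveform shaping becomes important once the comb is widened. It requires a modulator that responds at several harmonics, such as an electrically tuned microwave cavity~\cite{ahrens,hackner} or a mechanical structure with harmonically spaced modes~\cite{freedman}.

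High efficiency does require a tuned pump. For any periodic modulation of one cavity, we find (see Methods)
\begin{equation}\label{sum}
\int\sum_{m\ne0}P_m\,\dd\omega_\mathrm{p}\le2\pi\eta^2\kappa .
\end{equation}
The insensitivity to detuning reported in Ref.~\cite{wang} can therefore hold for the shape of the envelope, but a conversion of order $\eta^2$ is confined to pump frequencies of total width of order $\kappa$.

These statements concern the single-mode model, and they are not measured efficiencies. The model assumes that the sweep is small compared with the carrier frequency and the distance to other modes, and that the pump does not disturb the modulation. The power spent on the modulator is not counted. Multimode resonators and travelling-wave modulators lie outside the bounds. We have not optimized the constants $C_1$ and $N_0$, which are large in our proof, so the best waveform at a given moderate $N$ remains to be found.

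\section*{Methods}

\subsection*{Steady state and basic estimates}

We write $\av{\cdot}$ for the average over a period, $\|G\|^2=\av{|G|^2}$, $\Var$ for total variation, $z=\gamma+i\delta$ and $\varphi(t)=\int_0^t\delta$. The letter $C$ denotes absolute constants whose value may change. A constant $\delta$ produces no teeth, so we exclude it. The unique periodic solution of Equation~\eqref{eom} is
\begin{equation}\label{sol}
u(t)=\gamma e^{-i\varphi(t)}\int_0^\infty e^{-\gamma\tau}e^{i\varphi(t-\tau)}\,\dd\tau ,
\end{equation}
and thus $|u|\le1$. With $\rho=|u|$, the energy balance reads
\begin{equation}\label{energy}
\frac{\dd\rho^2}{\dd t}=2\gamma(\re u-\rho^2).
\end{equation}
Averaging gives $\|u\|^2=\re u_0$. Hence $\sum_{m\neq0}|u_m|^2=\re u_0-|u_0|^2\le1/4$, which is Equation~\eqref{total}.

We use three further estimates. First, a $K$-tone waveform takes each value at most $2K$ times per period. For any $G\ge0$, a change of variables gives
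\begin{equation}\label{count}
\av{|\dot\delta|\,G(\delta)}\le\frac K\pi\int_{-\infty}^{\infty}G(\xi)\,\dd\xi .
\end{equation}

Second, if $|\dot\psi|\ge\lambda>0$ on an interval $I$, integration by parts gives the van der Corput estimate
\begin{equation}\label{ibp}
\Big|\int_IGe^{i\psi}\dd t\Big|\le\sup_I|G|\Big(\frac2\lambda+\Var_I\frac1{\dot\psi}\Big)+\frac{\Var_IG}{\lambda}.
\end{equation}
Here $\Var_I(1/\dot\psi)\le\lambda^{-2}\Var_I\dot\psi$, and it is at most $1/\lambda$ when $\dot\psi$ is monotone.

Third, suppose that $\av\delta$ is an integer, so that the Floquet mode $g=e^{-i\varphi}=\sum_mg_me^{-imt}$ is periodic. Setting $u=gv$ gives $\dot v=\gamma(\bar g-v)$. Therefore $\av v=\bar g_0$ and $|\dot v|\le2\gamma$, so both $\sup|v-\bar g_0|$ and the variation of $v$ over a period are at most $4\pi\gamma$. In particular, $u\to\bar g_0g$ uniformly as $\gamma\to0$, and the total conversion tends to $4\eta^2|g_0|^2(1-|g_0|^2)$. Integrating $\av{(v-\bar g_0)e^{i(mt-\varphi)}}$ by parts also gives
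\begin{equation}\label{narrow}
|u_m-\bar g_0g_m|\le4\gamma B_m,\qquad B_m=\sup_{I\subset[0,2\pi]}\Big|\int_Ie^{i(mt-\varphi)}\dd t\Big| ,
\end{equation}
where the supremum is over intervals.

\subsection*{Separation of the distant teeth}

For a cutoff $L>0$, we split $u=s+f$ into slow and fast parts and define a remainder $r$:
\begin{equation}
s=\frac{Lu+\gamma}{L+z},\qquad f=\frac{zu-\gamma}{L+z},\qquad r=\frac{i\dot\delta\,s}{L+z}.
\end{equation}
Then $|s|\le1$ and $|f|\le2$. Since $\dot u=-(L+z)f$, differentiation gives
\begin{equation}\label{sf}
\dot s=-Lf-r,\qquad \dot f=-zf+r .
\end{equation}
By Equation~\eqref{count},
\begin{equation}\label{rbound}
|r|\le|\dot\delta|\,\frac{L|u|+\gamma}{(L+\gamma)^2+\delta^2},\qquad \av{|r|}\le K .
\end{equation}

Let $\Lambda G(t)=L\int_0^\infty e^{-L\tau}G(t+\tau)\,\dd\tau$. The first of Equations~\eqref{sf} reads $\dot s-Ls=-Lu-r$, so $w=s-\Lambda u$ equals $\Lambda r/L$. We have $\av{|w|}\le K/L$ and $|w|\le2$, and hence $\|w\|^2\le2K/L$. The function $f+w=u-\Lambda u$ has Fourier coefficients $imu_m/(L+im)$. Parseval's identity now yields
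\begin{equation}\label{master}
E_N\le4\eta^2\Big(1+\frac{L^2}{N^2}\Big)\Big(\|f\|+\sqrt{2K/L}\Big)^2 .
\end{equation}
The second of Equations~\eqref{sf} gives $\dd|f|/\dd t\le-\gamma|f|+|r|$ almost everywhere. Averaging, we obtain
\begin{equation}\label{fbound}
\|f\|^2\le\sup|f|\;\av{|r|}/\gamma .
\end{equation}

\subsection*{Derivation of the ceiling}

For $K>N$, Equation~\eqref{ceiling} follows from Equation~\eqref{total}. Let $K\le N$ and $L\ge K$. If $\gamma\ge27K/2$, Equations~\eqref{rbound} and~\eqref{fbound} give $\|f\|^2\le2K/\gamma\le4/27$.

Suppose instead that $\gamma<27K/2$. Put $\theta=|z|^2/|L+z|^2\in[0,1]$, so that $\|f\|\le\av{\theta\rho^2}^{1/2}+\gamma/L$. Multiplying Equation~\eqref{energy} by $\rho$ and averaging gives the cubic identity $\av{\rho^3}=\av{\rho\re u}$. Since $\re u\le\rho$,
\[
\av{\rho^3}\le\av{(1-\theta)\rho^2}+\re\av{\theta\rho u}.
\]
Using $\rho^2-\rho^3\le4/27$, we find
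\begin{equation}\label{cubic}
\av{\theta\rho^2}\le\av{\rho^2-\rho^3}+|\av{\theta\rho u}|\le\frac4{27}+|\av{\theta\rho u}| .
\end{equation}

To bound the last term, let $y=\theta/z=\bar z/|L+z|^2$. Then $|y|\le1/(2L)$ and $|\partial y/\partial\delta|\le3/|L+z|^2$, so Equation~\eqref{count} gives $\av{|\dot y|}\le3K/L$. Equation~\eqref{energy} gives $|\dot\rho|\le2\gamma$ almost everywhere. We substitute $zu=\gamma-\dot u$ and integrate by parts:
\[
|\av{\theta\rho u}|=\Big|\gamma\av{y\rho}+\Big\langle u\,\frac{\dd(y\rho)}{\dd t}\Big\rangle\Big|\le\frac{3\gamma/2+3K}{L}\le\frac{24K}{L}.
\]
In both cases, therefore, $\|f\|+\sqrt{2K/L}\le\sqrt{4/27}+C\sqrt{K/L}$. Choosing $L=N^{4/5}K^{1/5}$ in Equation~\eqref{master} proves Equation~\eqref{ceiling}.

\subsection*{Upper bound in the bandwidth law}

Let $\alpha=1/(2K+1)\le1/3$ and $\gamma_+=\max(\gamma,1)$. Note that $K^\alpha\le2$. We first show that the field is small whenever the resonance is far from the pump:
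\begin{equation}\label{point}
|u(t)|\le C\,(\gamma_+/|\delta(t)|)^{\alpha}.
\end{equation}
We use Nazarov's form of the Tur\'an lemma~\cite{nazarov}. If $Q$ is a linear combination of $n$ exponentials $e^{i\lambda_kt}$ with real $\lambda_k$, and $S$ is a subset of positive measure of an interval $I$, then
\[
\sup_I|Q|\le(C_0|I|/|S|)^{n-1}\sup_S|Q| ,
\]
where $C_0$ is absolute.

Fix $t$ with $D=|\delta(t)|>0$, and take $Q=\delta$, $n=2K+1$ and $I=[t-\tau,t]$. For any $\lambda>0$, the part of $I$ on which $|\delta|\le\lambda$ then has measure at most $C_0\tau(\lambda/D)^{1/(2K)}$. In each period, $\dot\delta$ has at most $2K$ zeros and $|\delta|=\lambda$ has at most $4K$ solutions. The rest of $I$ thus splits into at most $7K(1+\tau/2\pi)$ intervals on which $\delta$ is monotone and $|\delta|\ge\lambda$. By Equation~\eqref{ibp}, $W(\tau)=\int_{t-\tau}^te^{i\varphi}$ satisfies
\[
|W(\tau)|\le C_0\tau(\lambda/D)^{1/(2K)}+21K(1+\tau/2\pi)/\lambda .
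\]
Integrating Equation~\eqref{sol} by parts gives
\[
|u(t)|\le\gamma^2\int_0^\infty e^{-\gamma\tau}|W(\tau)|\,\dd\tau\le C_0(\lambda/D)^{1/(2K)}+42K\gamma_+/\lambda .
\]
The choice $\lambda=D^\alpha(K\gamma_+)^{1-\alpha}$ proves Equation~\eqref{point}.

If $K\ge\ln N$, then $N^{-2\alpha}\ge1/e$ and the upper bound in Equation~\eqref{law} follows from Equation~\eqref{total}. Otherwise $K/N\le CN^{-2\alpha}$. By Equation~\eqref{master} with $L=N$, it then suffices to show $\|f\|^2\le CN^{-2\alpha}$. We have $|N+z|\ge N^\alpha|\delta|^{1-\alpha}$ and $\gamma/(N+\gamma)\le(\gamma/N)^\alpha$, so Equation~\eqref{point} gives
\[
|f|\le\frac{|\delta||u|}{|N+z|}+\frac{2\gamma}{N+\gamma}\le C(\gamma_+/N)^\alpha .
\]
This settles the case $\gamma\le K$. For $\gamma>K$, we insert Equation~\eqref{point} into Equation~\eqref{rbound} and apply Equation~\eqref{count}:
\[
\av{|r|}\le\frac K\pi\int_{-\infty}^\infty\left[\frac{CN(\gamma/|\xi|)^\alpha}{N^2+\xi^2}+\frac{\gamma}{(N+\gamma)^2+\xi^2}\right]\dd\xi\le CK(\gamma/N)^\alpha .
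\]
The constant is uniform because $\alpha\le1/3$. Equation~\eqref{fbound} now gives
\[
\|f\|^2\le C(K/\gamma)^{1-2\alpha}K^{2\alpha}N^{-2\alpha}\le CN^{-2\alpha}.
\]

\subsection*{Lower bound in the bandwidth law}

It suffices to treat $K\le N$. For larger $K$, we use the waveform for $K=N$, since $N^{-2/(2N+1)}\ge1/2$. Let $\delta=A\sin^{2K}(t/2)$. Its mean is $Ab_K$, where $b_K=4^{-K}\binom{2K}{K}\ge2^{-K}$. We can therefore choose $A\in[100\cdot2^KN,\,101\cdot2^KN]$ so that the mean is an integer. As $\gamma\to0$,
\[
E_N\to4\eta^2|g_0|^2\|g_>\|^2 ,
\]
where $g_>$ contains the harmonics of $g$ with $|m|>N$. We bound the two factors in turn.

The phase $\varphi$ is odd and is convex on $[0,\pi]$, so $g_0=\pi^{-1}\int_0^\pi\cos\varphi\,\dd t$. Define $t_1$ by $\varphi(t_1)=\pi/2$. From $\varphi(t)\le At^{2K+1}$ we get $t_1\ge A^{-\alpha}$. From $\sin(t/2)\ge\sqrt2\,t/\pi$ on $[0,\pi/2]$ we get $\varphi(\pi/2)\ge50\pi N/(2K+1)$, and so $t_1\le\pi/2$. On $(0,\pi/2]$ we have $t\dot\delta/\delta=Kt\cot(t/2)\ge3/2$. This implies $\varphi(t_1)\le\frac25t_1\delta(t_1)$, that is, $\delta(t_1)\ge5\pi/(4t_1)$. Convexity and the second mean-value theorem give, respectively,
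\[
\int_0^{t_1}\cos\varphi\,\dd t\ge\frac{2t_1}{\pi},\qquad\Big|\int_{t_1}^\pi\cos\varphi\,\dd t\Big|\le\frac2{\delta(t_1)}\le\frac{8t_1}{5\pi}.
\]
Hence $g_0\ge2t_1/(5\pi^2)\ge cN^{-\alpha}$, because $(101\cdot2^K)^\alpha$ is bounded.

For the second factor, let $g_<=g-g_>$. The Cauchy--Schwarz inequality gives $\sup|g_<|\le\sqrt{2N+1}$ and $\Var g_<\le2\pi N$. On $I=[\pi/2,\pi]$, $\delta$ is monotone and at least $100N$. Equation~\eqref{ibp} then gives $|\int_Ig_<\bar g|\le(3\sqrt3+2\pi)/100<0.12$. It follows that
\[
\frac\pi2=\int_Ig\bar g\,\dd t\le0.12+\pi\|g_>\| ,
\]
so $\|g_>\|\ge0.4$. This completes the proof of Equation~\eqref{law}.

\subsection*{Flat comb from one cavity}

Let $d\in\{1/2,2/3\}$, $\ell=2\pi(1-d)$ and $0<\sigma\le\min(x/2,1/8)$. The periodic profile $p(t)=\sum_kp_ke^{-ikt}$ is linear between the vertices
\[
(0,0),\quad(\sigma\ell,\,x-\sigma),\quad((1-\sigma)\ell,\,x+1+\sigma),\quad(\ell,0),\quad(2\pi,0).
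\]
We call its four pieces the rise, the sweep, the return and the rest. Its slope never exceeds $(x+2)/(\sigma\ell)$ in magnitude. We set
\[
h=\frac{\sigma^2\ell}{4(x+2)},\qquad K=\lceil16h^{-2}\ln N\rceil ,
\]
so that $p$ changes by at most $\sigma/4$ over a time $h$. We choose $A\in[N,N+1/\av p]$ such that $\av\delta=A\av p$ is an integer. Below, $N$ is large in terms of $\sigma$ and $x$. Constants in $O(N^{-k})$ may depend on $\sigma$ and $x$, while those in error terms containing $\sigma$ or $\gamma$ are absolute.

Equation~\eqref{wave} is $A$ times the average of $p$ against the de la Vall\'ee Poussin kernel $V(\tau)=\cos^{2K}(\tau/2)/b_K$. This kernel is even, nonnegative and of unit mean. Consequently,
\[
0\le\delta\le A(x+1+\sigma),\qquad \Var\delta\le A\Var p=O(N),
\]
and $\delta/A\to p$ uniformly. Since $b_K\ge1/(2\sqrt K)$, we have $V(\tau)\le2\sqrt Ke^{-Kh^2/4}\le2\sqrt KN^{-4}$ for $h\le|\tau|\le\pi$. An even kernel reproduces linear functions, so
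\begin{equation}\label{lin}
\delta=Ap+O(N^{-2})\quad\text{at distance at least $h$ from the vertices.}
\end{equation}

Fix $m$ with $xN<m\le(x+1)N$. All vertex values lie at least $\sigma$ from $[x,x+1]$. Therefore $|\delta-m|\ge\sigma N/2$ within $h$ of each vertex and throughout the rise and the rest. By Equation~\eqref{ibp}, any subinterval of these regions contributes $O(N^{-1})$ to $\int e^{i(mt-\varphi)}\dd t$.

On the remaining parts of the sweep and the return, Equation~\eqref{lin} makes the phase quadratic up to $O(N^{-2})$. Each part contains one stationary point, and $|\delta-m|\ge\sigma N/2$ at its ends. Each thus contributes a complete Fresnel integral, of modulus $\sqrt{2\pi/(A|\dot p|)}$, plus $O(N^{-1})$. The slope is $(1+O(\sigma))/\ell$ on the sweep and at least $1/(\sigma\ell)$ in magnitude on the return. An incomplete Fresnel integral is bounded by an absolute multiple of the complete one. We conclude that, uniformly in $m$,
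\begin{equation}\label{gm}
|g_m|=\sqrt{\frac{1-d}{N}}\,\big[1+O(\sqrt\sigma)\big],\qquad B_m\le\frac{C}{\sqrt N}.
\end{equation}

Next we evaluate $g_0$. On $[\ell+h,2\pi-h]$, the phase $\varphi$ is constant up to $O(N^{-2})$. On the sweep, away from the vertices, $\delta\ge xN/4$ and the contribution is $O(N^{-1})$. The remaining times have measure $O(\sigma)$. Thus $|g_0|=d+O(\sigma)$, and Equations~\eqref{narrow} and~\eqref{gm} give
\begin{equation}
NP_m/\eta^2=4d^2(1-d)+O(\sqrt\sigma+\gamma)\qquad(\gamma\le1).
\end{equation}
Taking $d=2/3$, with $\sigma$ and $\gamma_0$ small in terms of $\varepsilon$, proves Equation~\eqref{flat}.

\subsection*{Flat comb from two cavities}

We apply the construction above with $d=1/2$ and with $2N$ in place of $N$. Primes denote the second cavity, so $\delta'(t)=\delta(t+\pi)$. Its input is the output of the first cavity, which gives
\[
\dot u'=\gamma(1-2\eta u)-(\gamma+i\delta')u',\qquad a_\mathrm{out}/a_\mathrm{in}=1-2\eta(u+u').
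\]
Let $g'(t)=g(t+\pi)$, so that $g'_m=(-1)^mg_m$, and write $u'=g'v'$. Then
\[
\dot v'=\gamma\big[\overline{g'}(1-2\eta u)-v'\big].
\]
It follows that $|v'|\le3$, $|\dot v'|\le6\gamma$ and $\av{v'}=\bar g_0-2\eta\av{vg\overline{g'}}$.

The phase of $g\overline{g'}$ has derivative $\delta'-\delta$. Since $\ell=\pi$, each cavity sweeps while the other rests. On two intervals that cover the period up to a set of measure $O(\sigma)$, Equation~\eqref{lin} therefore gives $|\delta'-\delta|\ge xN/4$. By Equation~\eqref{ibp}, $\av{vg\overline{g'}}=O(\sigma)$. The argument leading to Equation~\eqref{narrow} now applies to $v'$, with $B_m$ at most doubled by the time shift. For $2xN<m\le2(x+1)N$, it yields
\[
u_m+u'_m=[1+(-1)^m]\,\bar g_0g_m+\frac{O(\sigma+\gamma)}{\sqrt N}.
\]
Here $|g_0|=1/2+O(\sigma)$ and $|g_m|^2=[1+O(\sqrt\sigma)]/(4N)$. For even $m$,
\[
P_m=4\eta^2|u_m+u'_m|^2=\frac{\eta^2}{N}\big[1+O(\sqrt\sigma+\gamma)\big],
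\]
which proves Equation~\eqref{two}.

\subsection*{Sum rule for the pump detuning}

Write $\delta=\delta_0-\Delta$ with $\av{\delta_0}=0$, and let $g=\exp(-i\int_0^t\delta_0)$. With $u=gv$, Equation~\eqref{eom} becomes $\dot v=\gamma\bar g-(\gamma-i\Delta)v$. Hence
\[
\|u\|^2=\sum_l\frac{\gamma^2|g_l|^2}{\gamma^2+(\Delta-l)^2}.
\]
Since $\sum_l|g_l|^2=1$, the integral over $\Delta$ equals $\pi\gamma$. Equation~\eqref{sum} follows from $\sum_{m\neq0}P_m\le4\eta^2\|u\|^2$ and $\dd\omega_\mathrm{p}=\Omega\,\dd\Delta$.

\section*{Data availability}
No experimental or simulated data were generated. The device parameters quoted in the Discussion are taken from Ref.~\cite{wang}.

\end{document}
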